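\documentclass[10pt,leqno,twoside]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\IP}{\mathbb P}
\newcommand{\sE}{{\sf E}}
\newcommand{\sD}{{\sf D}}
\newcommand{\sT}{{\sf T}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[Stable Equilibria and Generic Convergence]
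{Dynamics of Nematic Liquid Crystal Flows:\\ Stable Equilibria and Generic Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The simplified Ericksen--Leslie system is studied in an arbitrary smooth bounded domain, with Neumann or constant Dirichlet conditions for the director. This article determines all of its stable equilibria. In three dimensions, a nonconstant one exists if and only if the domain is a spherical shell with Neumann conditions, and it is then a conformal map of the angular variable. The same list contains all local minimizers of the energy, even if defects are admitted. For generic initial data, of any size, the solution either tends to infinity in the natural state space or converges exponentially to an equilibrium from this list. Consequently, except in the shell, generic topologically nontrivial data become singular, in finite or infinite time, whatever their energy. For directors in spheres of higher dimension there is no exceptional domain.
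\end{abstract}

\maketitle

\section{Introduction}

We study the long-time behaviour of the simplified Ericksen--Leslie equations
\begin{equation}\label{eq:LC}
\left\{
\begin{array}{rcll}
\partial_tu+(u\cdot\nabla)u-\Delta u+\nabla\pi&=&-\div([\nabla d]^\sT\nabla d)&\text{in }(0,T)\times\Omega,\\
\partial_td+(u\cdot\nabla)d&=&\Delta d+|\nabla d|^2d&\text{in }(0,T)\times\Omega,\\
(\div u,|d|)&=&(0,1)&\text{in }(0,T)\times\Omega,\\
(u,\partial_\nu d)&=&(0,0)&\text{on }(0,T)\times\Gamma_N,\\
(u,d)&=&(0,e)&\text{on }(0,T)\times\Gamma_D,\\
(u,d)_{|t=0}&=&(u_0,d_0)&\text{in }\Omega.
\end{array}\right.
\end{equation}
Here $\Omega\subset\R^n$, $n\ge2$, is a bounded domain with smooth boundary and outer normal $\nu$. The unknowns are the velocity $u$, the pressure $\pi$, and the director $d$, which takes values in the unit sphere $S^m\subset\R^{m+1}$. Each component of $\partial\Omega$ belongs either to $\Gamma_N$, where the director is free, or to $\Gamma_D$, where it is anchored along one fixed vector $e\in S^m$. Either part may be empty. The physical case is $n=3$, $m=2$. More generally, we assume throughout that
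\begin{equation}\label{eq:mn}
m\ge3,\qquad\text{or}\qquad m=2\ \text{ and }\ (n\le3\ \text{ or }\ \Gamma_D\ne\emptyset).
\end{equation}
This includes $m=n-1$ for all $n\ge3$. The three material constants have been normalized; other positive values only change some weights in the proofs.

The model goes back to Ericksen \cite{Eri62} and Leslie \cite{Les68}, and in this form to Lin \cite{Lin89}. Global weak solutions were constructed by Lin, Lin and Wang \cite{LLW10} for $n=2$, and by Lin and Wang \cite{LW16} for $n=3$ and directors in a hemisphere. Strong solutions may break down. Huang, Lin, Liu and Wang \cite{HLLW16} proved blow-up in finite time in a three-dimensional ball, for certain axisymmetric data and for topologically nontrivial data of small energy.

Hieber, Nesensohn, Pr\"uss and Schade \cite{HNPS16} set out to give a complete dynamic theory of \eqref{eq:LC} for $\Gamma_D=\emptyset$. They showed that the system generates a local semiflow, that the energy
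\[
\sE(u,d)=\frac12\int_\Omega|u|^2\,dx+E(d),\qquad E(d)=\frac12\int_\Omega|\nabla d|^2\,dx,
\]
is a strict Lyapunov functional, and that constant equilibria are stable. They also asserted that every equilibrium is constant \cite[Lemma 5.2]{HNPS16}, and concluded that every bounded solution converges exponentially to a constant. This description of the equilibria was used again in \cite{HP17,PS16}. However, Du, Shao and Simonett \cite{DSS23,DSS24} observed that it is not correct: $d(x)=x/|x|$ is an equilibrium in a spherical shell. There are further counterexamples in solid tori and, for $n=4$, in the ball; see Remark \ref{rem:examples}. Thus two questions have remained open: which equilibria are stable, and where does a typical solution go?

In this article we answer both questions in every domain. Let us speak of the \emph{exceptional case} if
\begin{equation}\label{eq:exc}
n=3,\quad m=2,\quad\Gamma_D=\emptyset,\quad\Omega=\{x:\ r_1<|x-x_0|<r_2\}
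\end{equation}
for some $x_0\in\R^3$ and $0<r_1<r_2$. Denote by $\cE_s$ the set of constant equilibria, together with, in the exceptional case, the pairs $(0,d)$ with
\begin{equation}\label{eq:shell}
d(x)=\omega\Big(\frac{x-x_0}{|x-x_0|}\Big),\qquad\omega:S^2\to S^2\ \text{ holomorphic or antiholomorphic}.
\end{equation}
We first prove that \emph{$\cE_s$ is exactly the set of stable equilibria}, in the linearized sense and in the sense of Lyapunov. It is also exactly the set of local minimizers of the energy among all configurations of finite energy, so that no arrangement of defects is metastable (Theorems \ref{thm:class} and \ref{thm:stab}).

We then prove that \emph{for a residual set of initial data, the solution either tends to infinity in the state space or converges exponentially to an element of $\cE_s$} (Theorem \ref{thm:main}). No smallness, symmetry or convexity is assumed. Hence the picture proposed in \cite{HNPS16} holds for generic data in every domain except the spherical shell, where it fails on an open set of data. It also follows that, outside the exceptional case, generic data in each nontrivial homotopy class become singular in finite or infinite time, with no restriction on the energy (Corollary \ref{cor:top}).

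Earlier results of this kind depend on the shape of $\Omega$. For scalar Neumann problems, stable equilibria are constant in convex domains, but not in general \cite{CH78,Mat79}. For harmonic maps with constant boundary values, the constancy theorems rest on the Pohozaev identity and require a star-shaped domain; see e.g.\ \cite{KW84}.

Our starting point is Leung's idea \cite{Leu82} of testing the second variation with conformal vector fields of the target. On closed manifolds it shows that stable harmonic maps into $S^m$, $m\ge3$, are constant, and, by a theorem of Chen \cite{Che93}, that stable harmonic maps into $S^2$ are horizontally conformal. We add two observations. First, subtracting suitable Killing fields makes the test fields vanish on $\Gamma_D$ without destroying the sign of the second variation. Second, the fibres of a horizontally conformal harmonic map from a domain in $\R^3$ form a shear-free family of straight lines \cite{BE81,BW88}, and the Neumann condition then forces $\partial\Omega$ to be totally umbilic.

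To pass from equilibria to the flow, we combine Simon's inequality \cite{Sim83} with an indefinite quadratic form for differences of solutions, in which the coupling of fluid and director cancels. The local information so obtained is carried back to the initial time by backward uniqueness for the adjoint equation, as in Henry's theory of global stable manifolds \cite{Hen81}.

The article is organized as follows. Section \ref{sec:lin} recalls two facts on linear evolution equations. In Section \ref{sec:flow} we describe the semiflow and its behaviour near an equilibrium. The stable equilibria are classified in Section \ref{sec:class}, and Section \ref{sec:gen} contains the results on generic solutions.

\section{Linear Evolution Equations}\label{sec:lin}

Let $A$ be a positive definite self-adjoint operator in a real Hilbert space $H$. Let $H_1=D(A^{1/2})$ with norm $|A^{1/2}\cdot|_H$, and let $H_{-1}$ be its dual, so that $H_1\subset H\subset H_{-1}$. For $B\in C([0,T];\mathcal L(H,H_{-1}))$ consider
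\begin{equation}\label{eq:lin}
\dot w+Aw=B(t)w,\quad t\in(0,T),\qquad w(0)=w_0.
\end{equation}
The following is a special case of Lions' theorem \cite[Chapter 3]{LM72}.

\begin{proposition}\label{prop:lions}
For each $w_0\in H$, problem \eqref{eq:lin} has a unique solution
\[
w\in L_2(0,T;H_1)\cap H^1_2(0,T;H_{-1})\hookrightarrow C([0,T];H),
\]
and $w$ depends continuously on $(w_0,B)$. The same holds for $B\in C([0,T];\mathcal L(H_1,H))$.
\end{proposition}

The next result is dual to the backward uniqueness theorem of Bardos and Tartar \cite{BT73}. We include the short proof.

\begin{proposition}\label{prop:dense}
Let $B\in C([0,T];\mathcal L(H,H_{-1}))$. Then the operator $w_0\mapsto w(T)$ has dense range in $H$.
\end{proposition}

\begin{proof}
Let $0\ne\ell\in H$ and solve $\dot\eta+A\eta=f:=B(T-t)^*\eta$, $\eta(0)=\ell$. Then $(w(T)|\ell)_H=(w_0|\eta(T))_H$, so it suffices to show that $\eta(T)\ne0$.

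We have $|f|_H\le C|\eta|_{H_1}$, hence $f\in L_2(0,T;H)$. Choose a small $t_0>0$ with $0\neq\eta(t_0)\in H_1$. Then $\eta\in H^1_2(t_0,T;H)\cap L_2(t_0,T;D(A))$. As long as $\eta\ne0$, the quotient $\Lambda=|\eta|_{H_1}^2/|\eta|_H^2$ satisfies
\[
\frac12\dot\Lambda=\frac{-|(A-\Lambda)\eta|_H^2+(f|(A-\Lambda)\eta)_H}{|\eta|_H^2}\le\frac{|f|_H^2}{4|\eta|_H^2}\le C\Lambda .
\]
Thus $\Lambda$ stays bounded. Since $\frac d{dt}\log|\eta|_H\ge-\Lambda-C\Lambda^{1/2}$, the function $\eta$ cannot reach zero in $[t_0,T]$.
\end{proof}

\section{Nematic liquid crystals as a gradient-like semiflow}\label{sec:flow}

We use the setting of \cite{HNPS16}. Fix $p,q\in(1,\infty)$ and $\mu$ with
\[
\frac2p+\frac nq<1,\qquad\frac12+\frac1p+\frac n{2q}<\mu<1 .
\]
Let $\IP$ be the Helmholtz projection, $\cA_q$ the Stokes operator in $L_{q,\sigma}(\Omega)$, and $\cD_q=-\Delta$ with domain
\[
D(\cD_q)=\{W\in H^2_q(\Omega)^{m+1}:\ \partial_\nu W=0\text{ on }\Gamma_N,\ W=0\text{ on }\Gamma_D\}.
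\]
Set $X_0=L_{q,\sigma}(\Omega)\times L_q(\Omega)^{m+1}$, $X_1=D(\cA_q)\times D(\cD_q)$, and
\[
X_\gamma=(X_0,X_1)_{1-1/p,p},\qquad X_{\gamma,\mu}=(X_0,X_1)_{\mu-1/p,p}.
\]
The space $X_\gamma$ consists of the elements of $X_0$ of class $B^{2-2/p}_{qp}$ which satisfy the boundary conditions of $X_1$. We have $X_\gamma\hookrightarrow X_{\gamma,\mu}\hookrightarrow C^1(\overline\Omega)$, and the first embedding is compact. Writing $|\cdot|_2$ and $(\cdot|\cdot)$ for the norm and inner product of $L_2(\Omega)$, interpolation yields $\alpha\in(0,1)$ with
\begin{equation}\label{eq:interp}
|w|_{X_{\gamma,\mu}}\le C|w|_2^\alpha\,|w|_{X_\gamma}^{1-\alpha},\qquad w\in X_\gamma.
\end{equation}
When these spaces are concerned, $z=(u,d)$ is identified with $(u,d-e)$. The state space
\[
\cM=\{z=(u,d)\in X_\gamma:\ |d|\equiv1\}
\]
is a complete separable metric space. We write $\tau(d)=\Delta d+|\nabla d|^2d$.

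\begin{proposition}\label{prop:wp}
{\rm(a)} For each $z_0\in\cM$, problem \eqref{eq:LC} has a unique maximal solution $z\in C([0,t^+(z_0));\cM)$ with $z\in H^1_p(0,T;X_0)\cap L_p(0,T;X_1)$ for all $T<t^+(z_0)$. The set $\{z_0\in\cM:t^+(z_0)>T\}$ is open, and on this set $z\in C([0,T];\cM)$ depends continuously on $z_0$. Moreover,
\begin{equation}\label{eq:energy}
\frac d{dt}\sE(z)=-\sD^2,\qquad\sD^2:=|\nabla u|_2^2+|\tau(d)|_2^2 .
\end{equation}

{\rm(b)} For each bounded set $\cB\subset\cM$ there are $a,C>0$ such that $t^+>a$ on $\cB$ and
\begin{equation}\label{eq:smooth}
|z(a)-\tilde z(a)|_{X_\gamma}\le C|z_0-\tilde z_0|_2^\alpha,\qquad z_0,\tilde z_0\in\cB .
\end{equation}
\end{proposition}

\begin{proof}
For $m=n-1$ and $\Gamma_D=\emptyset$, assertion (a) is proved in \cite[Sections 3--5]{HNPS16}, independently of the description of the equilibria. The proof uses the maximal $L_p$-regularity of $\cA_q$ and $\cD_q$ and the embedding into $C^1(\overline\Omega)$. It applies unchanged here; see \cite{DHP03} for $\cD_q$, and note that $\partial_td=0$ on $\Gamma_D$.

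That proof is based on \cite[Theorem 2.1]{KPW10}, which also gives the following. Each point of $X_{\gamma,\mu}$ has a neighbourhood on which the solutions exist on a common time interval, and on which $z_0\mapsto z(t)$ is Lipschitz from $X_{\gamma,\mu}$ to $X_\gamma$ for each $t>0$ in this interval. As the closure of $\cB$ in $X_{\gamma,\mu}$ is compact, (b) follows from \eqref{eq:interp}.
\end{proof}

By \eqref{eq:energy}, the set $\cE$ of equilibria consists of the pairs $z_*=(0,d_*)\in\cM$ with $\tau(d_*)=0$. By elliptic regularity, $d_*$ is smooth in $\overline\Omega$.

Fix $z_*\in\cE$ and let $\Pi_*=I-d_*\otimes d_*$. The \emph{Jacobi operator}
\[
\cJ V=-\Pi_*\Delta V-|\nabla d_*|^2V,\qquad D(\cJ)=\{V\in D(\cD_2):\ V\cdot d_*=0\},
\]
is, up to a term of order zero, the connection Laplacian of the bundle $d_*^\perp$ with Neumann and Dirichlet conditions. Hence it is self-adjoint with compact resolvent, and $|V|_{H^2_2}\le C(|\cJ V|_2+|V|_2)$. Integration by parts gives
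\begin{equation}\label{eq:form}
(\cJ V|V)=\int_\Omega\big[|\nabla V|^2-|\nabla d_*|^2|V|^2\big]\,dx .
\end{equation}
A director $d$ near $d_*$ is determined by $\xi=\Pi_*d$ through
\[
d=\chi(\xi):=\sigma d_*+\xi,\qquad\sigma=(1-|\xi|^2)^{1/2},
\]
and $d$ satisfies the boundary conditions if and only if $\xi$ satisfies those of $D(\cJ)$. Since $\Pi_*\Delta d_*=0$, we have
\begin{equation}\label{eq:chart}
N(\xi):=-\Pi_*\tau(d)=\cJ\xi-r(\xi),\qquad r(\xi)=2\partial_i\sigma\,\partial_id_*+(|\nabla d|^2-|\nabla d_*|^2)\xi .
\end{equation}
Repeated indices are summed. The remainder $r$ is analytic in $(\xi,\nabla\xi)$ and vanishes to second order. Thus, for small $\varepsilon$,
\begin{equation}\label{eq:rem}
|r(\xi_1)-r(\xi_2)|_2\le C\varepsilon|\xi_1-\xi_2|_{H^1_2}\qquad\text{if }|\xi_1|_{C^1},|\xi_2|_{C^1}\le\varepsilon .
\end{equation}
Moreover, $\tau(d)\cdot d=0$ implies $\sigma|\tau(d)|\le|N(\xi)|\le|\tau(d)|$ pointwise.

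We call $z_*$ \emph{integrable} if it lies on a smooth manifold of equilibria of dimension $\dim\ker\cJ$. The next two results adapt Simon's method \cite{Sim83} to the present setting; for liquid crystal models with penalized constraint see \cite{PRS13}.

\begin{lemma}\label{lem:LS}
There are $\theta\in(0,1/2]$ and $C>0$ such that
\begin{equation}\label{eq:LS}
|\sE(z)-\sE(z_*)|^{1-\theta}\le C\sD
\end{equation}
for all $z\in\cM\cap X_1$ which are sufficiently close to $z_*$ in $X_\gamma$. If $z_*$ is integrable, one may take $\theta=1/2$, and all equilibria near $z_*$ lie on the given manifold.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto $\ker\cJ$. Then $\cJ+P$ is invertible in $L_2$, and by elliptic regularity also in $L_q$. By the inverse function theorem, for small $y\in\ker\cJ$ the equation $N(\eta)+P\eta=y$ has a unique small solution $\eta(y)\in D(\cJ)\cap H^2_q$, and it is analytic in $y$. The function $f(y)=E(\chi(\eta(y)))$ is analytic, and $|\nabla f(y)|\le C|N(\eta(y))|_2$ by the first variation formula.

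Given $z=(u,d)$, put $\xi=\Pi_*d$, $y=P\xi$ and $\eta=\eta(y)$. Then
\[
(\cJ+P)(\xi-\eta)=N(\xi)+r(\xi)-r(\eta),
\]
so \eqref{eq:rem} gives
\begin{equation}\label{eq:dist}
|\xi-\eta|_{H^2_2}\le C|N(\xi)|_2 .
\end{equation}
Hence $|N|_2\le C|N(\xi)|_2$ on the segment from $\eta$ to $\xi$. It follows that $|E(d)-f(y)|\le C|N(\xi)|_2^2$ and $|\nabla f(y)|\le C|N(\xi)|_2$. The finite-dimensional \L ojasiewicz inequality $|f(y)-f(0)|^{1-\theta}\le C|\nabla f(y)|$ now yields
\[
|E(d)-E(d_*)|^{1-\theta}\le C|\tau(d)|_2
\]
if $|\tau(d)|_2\le1$. For $|\tau(d)|_2>1$ this is trivial. Since $2(1-\theta)\ge1$, Poincar\'e's inequality for $u$ gives \eqref{eq:LS}.

Let $z_*$ be integrable. In the coordinate $\xi$, the tangent space of the manifold lies in $\ker\cJ$, and hence equals it. So $P$ maps the manifold diffeomorphically onto a neighbourhood of $0$ in $\ker\cJ$. By \eqref{eq:dist}, every equilibrium near $z_*$ satisfies $\xi=\eta(P\xi)$. Therefore the manifold locally coincides with the range of $\eta$ and contains all nearby equilibria. In particular $f$ is constant, and $\theta=1/2$ is admissible.
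\end{proof}

\begin{proposition}\label{prop:conv}
{\rm(a)} If $\liminf_{t\to t^+}|z(t)|_{X_\gamma}<\infty$, then $t^+=\infty$ and $z(t)$ converges in $X_\gamma$ to an equilibrium. If this equilibrium is integrable, the convergence is exponential.

{\rm(b)} An equilibrium which is a local minimizer of $\sE$ in $\cM$ is Lyapunov stable in $\cM$.
\end{proposition}

\begin{proof}
Let $z_*\in\cE$, and let $\cB\subset\cM$ be a closed ball of radius $\rho$ around $z_*$ in which \eqref{eq:LS} holds. Set $h(t)=\sE(z(t))-\sE(z_*)$. We claim that there is $\delta>0$ with the following property: if $|z_0-z_*|_{X_\gamma}<\delta$, and $h(t)\ge0$ whenever $z(t)\in\cB$, then $z$ is global and never leaves $\cB$.

Suppose that $z([0,T])\subset\cB$. By \eqref{eq:energy} and \eqref{eq:LS}, $-\frac d{dt}h^\theta\ge c\sD$ as long as $h>0$, and $\sD=0$ afterwards. Since $|\partial_td|_2\le C\sD$, we obtain, using also \eqref{eq:interp},
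\begin{equation}\label{eq:length}
|d(t)-d(s)|_2\le Ch(s)^\theta,\qquad\tfrac12|u(t)|_2^2\le h(t)+C|d(t)-d_*|_2^\alpha
\end{equation}
for $0\le s\le t\le T$. Thus $\sup_{[0,T]}|z-z_*|_2\to0$ as $\delta\to0$, uniformly in $T$. If $\delta$ is small, \eqref{eq:smooth} gives $|z-z_*|_{X_\gamma}\le\rho/2$ on $[a,T+a]$, and continuous dependence gives the same on $[0,a]$. This proves the claim, and hence (b).

In the situation of (a), Proposition \ref{prop:wp}(b) shows that $t^+=\infty$ and that $z(t_j)\to z_*$ in $\cM$ for some $t_j\to\infty$ and some $z_*$. The energy is constant along the solution starting at $z_*$, so $z_*\in\cE$, and $h\ge0$ for all times. As $\rho$ may be taken arbitrarily small, the claim yields $z(t)\to z_*$. If $\theta=1/2$, then $\dot h\le-ch$ for large $t$, and exponential convergence follows from \eqref{eq:length} and \eqref{eq:smooth}.
\end{proof}

\section{Classification of Stable Equilibria}\label{sec:class}

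In order to include defects, we work in this section in the energy class
\[
\cW=\{d\in H^1_2(\Omega)^{m+1}:\ |d|=1\text{ a.e.},\ d=e\text{ on }\Gamma_D\}
\]
with the norm topology of $H^1_2$. A field $V\in(H^1_2\cap L_\infty)(\Omega)^{m+1}$ is \emph{admissible} for $d\in\cW$ if $V\cdot d=0$ in $\Omega$ and $V=0$ on $\Gamma_D$. In this case $d_s=(d+sV)/|d+sV|$ is a continuous curve in $\cW$, and
\[
E(d_s)=E(d)+s\int_\Omega\nabla d:\nabla V\,dx+\frac{s^2}2I_d(V,V)+O(s^3),
\]
where
\[
I_d(V,W)=\int_\Omega\big[\nabla V:\nabla W-|\nabla d|^2\,V\cdot W\big]\,dx .
\]
We call $d$ a \emph{stable critical point} if $\int_\Omega\nabla d:\nabla V\,dx=0$ and $I_d(V,V)\ge0$ for all admissible $V$. Local minimizers of $E$ in $\cW$ are of this kind. By \eqref{eq:form}, so are the directors of equilibria with $\cJ\ge0$.

\begin{lemma}\label{lem:conf}
Let $d$ be a stable critical point and $\Pi=I-d\otimes d$. If $m\ge3$, then $d$ is constant. If $m=2$, then
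\begin{equation}\label{eq:conf}
\nabla d\,[\nabla d]^\sT=\tfrac12|\nabla d|^2\,\Pi\qquad\text{a.e.\ in }\Omega .
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi\in(H^1_2\cap L_\infty)(\Omega)^{m+1}$ vanish on $\Gamma_D$. Testing with $V=\Pi\psi$ gives
\begin{equation}\label{eq:weak}
\int_\Omega\nabla d:\nabla\psi\,dx=\int_\Omega|\nabla d|^2\,d\cdot\psi\,dx .
\end{equation}
Introduce the symmetric matrix
\[
K=2\,\partial_id\otimes\partial_id-|\nabla d|^2\Pi,\qquad Kd=0,\qquad\operatorname{tr}K=(2-m)|\nabla d|^2 .
\]
Let $b\in\R^{m+1}$ and let $W$ be admissible. We have $\partial_i(\Pi b)=-(b\cdot\partial_id)d-(b\cdot d)\partial_id$. Using $d\cdot\partial_iW=-\partial_id\cdot W$, and \eqref{eq:weak} with $\psi=(b\cdot d)W$, we find
\[
\int_\Omega\nabla(\Pi b):\nabla W\,dx=2\int_\Omega(b\cdot\partial_id)(\partial_id\cdot W)\,dx,
\]
that is, $I_d(\Pi b,W)=\int_\Omega Kb\cdot W\,dx$. Further, if $S$ is a constant skew-symmetric matrix, then \eqref{eq:weak} with $\psi=SW$ gives $I_d(Sd,W)=0$.

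Now put
\[
Y_b=\Pi b-\big[(e\cdot d)b-(b\cdot d)e\big].
\]
The bracket has the form $Sd$. Moreover, $Y_b$ is orthogonal to $d$ and vanishes where $d=e$. Hence $Y_b$ is admissible, and
\begin{equation}\label{eq:IY}
I_d(Y_b,W)=\int_\Omega Kb\cdot W\,dx\qquad\text{for all admissible }W.
\end{equation}
Take $W=Y_b$ and sum over an orthonormal basis of $\R^{m+1}$. Since $Kd=0$,
\[
\sum_bI_d(Y_b,Y_b)=\int_\Omega(1-e\cdot d)\operatorname{tr}K\,dx=(2-m)\int_\Omega(1-e\cdot d)|\nabla d|^2\,dx .
\]
Every term on the left is nonnegative. If $m\ge3$, it follows that $\nabla d=0$ a.e.\ on $\{d\ne e\}$. The same holds a.e.\ on $\{d=e\}$, so $d$ is constant.

If $m=2$, then $I_d(Y_b,Y_b)=0$ for each $b$ in the basis. By the Cauchy--Schwarz inequality for the nonnegative form $I_d$, we get $I_d(Y_b,W)=0$ for all admissible $W$. Choosing $W=\Pi\psi$ with $\psi\in C_c^\infty(\Omega)^{m+1}$ in \eqref{eq:IY}, we conclude that $K=0$.
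\end{proof}

Next we show that \eqref{eq:conf} is almost never compatible with the boundary conditions. We say that $d\in\cW$ is \emph{partially regular} if it is smooth on $\overline\Omega\setminus\Sigma$, where $\Sigma$ is a compact set of vanishing $(n-2)$-dimensional Hausdorff measure.

\begin{proposition}\label{prop:rigid}
Let $d$ be a nonconstant, partially regular, stable critical point. Then $n=3$, $m=2$ and $\Gamma_D=\emptyset$, the domain $\Omega$ is a ball or a spherical shell with some centre $x_0$, and $d$ has the form \eqref{eq:shell}.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:conf} we have $m=2$, and $\nabla d$ has rank $0$ or $2$ at each point of $\overline\Omega\setminus\Sigma$. The set $\Omega\setminus\Sigma$ is connected, and $\partial\Omega\setminus\Sigma$ is dense in $\partial\Omega$. By \eqref{eq:weak}, $\tau(d)=0$ in $\Omega\setminus\Sigma$ and $\partial_\nu d=0$ on $\Gamma_N\setminus\Sigma$. Recall that weak solutions of $\tau(d)=0$ of class $C^1$ are real analytic.

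\emph{Step 1: the set $\Gamma=\{x\in\partial\Omega\setminus\Sigma:\nabla d(x)\ne0\}$ is dense in $\partial\Omega$.} Otherwise $\nabla d$ vanishes on a connected open piece of $\partial\Omega\setminus\Sigma$, and $d$ equals a constant there. Extend $d$ across this piece by that constant. The extension is a weak solution of class $C^1$ which is constant on an open set. By analyticity $d$ is constant, a contradiction.

On $\Gamma_D$ the tangential derivatives of $d$ vanish, and on $\Gamma_N$ the normal derivative vanishes. As $\nabla d$ has rank $2$ on $\Gamma$, it follows that $\Gamma_D=\emptyset$ and $n\ge3$. Hence $n=3$ by \eqref{eq:mn}.

\emph{Step 2: each component of $\partial\Omega$ is a round sphere.} Near a point of $\Gamma$, the kernel of $\nabla d$ is spanned by a unit vector field $k$ which is smooth up to the boundary. By the Neumann condition, we may choose it so that $k=\nu$ on $\partial\Omega$. With $\varrho=\frac12|\nabla d|^2>0$, relation \eqref{eq:conf} implies
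\[
g_{ij}:=\partial_id\cdot\partial_jd=\varrho\,(\delta_{ij}-k_ik_j).
\]
Since $\partial_j(\varrho\,\delta_{ij}-g_{ij})=-\Delta d\cdot\partial_id=0$, we get $\varrho\,(k\cdot\nabla)k+\div(\varrho k)\,k=0$. The first term is orthogonal to $k$, so
\begin{equation}\label{eq:lines}
(k\cdot\nabla)k=0 .
\end{equation}
Differentiating $k_l\partial_ld=0$ gives $(k\cdot\nabla)\partial_id=-\partial_ik_l\,\partial_ld$. Together with $k_l\partial_ik_l=0$, this yields
\[
(k\cdot\nabla)g_{ij}=-\partial_ik_l\,g_{lj}-\partial_jk_l\,g_{li}=-\varrho\,(\partial_ik_j+\partial_jk_i).
\]
By \eqref{eq:lines}, the left-hand side equals $(k\cdot\nabla\varrho)(\delta_{ij}-k_ik_j)$. Therefore
\[
\partial_ik_j+\partial_jk_i=-(k\cdot\nabla\log\varrho)\,(\delta_{ij}-k_ik_j).
\]
Evaluate this identity on vectors tangent to $\partial\Omega$. As $k=\nu$ on $\partial\Omega$, it states that the second fundamental form is a multiple of the metric. Thus every point of $\Gamma$ is umbilic, and by Step 1 so is every point of $\partial\Omega$. A compact, connected, totally umbilic surface in $\R^3$ is a round sphere.

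\emph{Step 3: the spheres are concentric.} Let $x_0$ be the centre of one of them. Near a point of $\Gamma$ on this sphere, the integral curves of $k$ are the normal segments, by \eqref{eq:lines}. So
\[
((x-x_0)\cdot\nabla)d=0
\]
on an open set, and by analyticity on all of $\Omega\setminus\Sigma$. If another boundary sphere had a centre $x_1\ne x_0$, then $\nabla d$ would have a kernel of dimension at least two off the line through $x_0$ and $x_1$. Hence $\nabla d$ would vanish, which is impossible.

Thus $\Omega$ is a ball or a shell, and $d(x)=\omega((x-x_0)/|x-x_0|)$ a.e.\ for some map $\omega:S^2\to S^2$. As $\Sigma$ has zero length, some sphere in $\Omega$ centred at $x_0$ misses $\Sigma$. So $\omega$ is a smooth harmonic map from $S^2$ to $S^2$, and it is classical that such a map is holomorphic or antiholomorphic.
\end{proof}

We can now prove the classification.

\begin{theorem}\label{thm:class}
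Assume \eqref{eq:mn}. For $d\in\cW$ the following are equivalent:
\begin{itemize}
\item[(i)] $(0,d)$ is an equilibrium in $\cM$ whose Jacobi operator is nonnegative;
\item[(ii)] $d$ is a local minimizer of $E$ in $\cW$;
\item[(iii)] $(0,d)\in\cE_s$, that is, either $d$ is constant, or we are in the exceptional case \eqref{eq:exc} and $d$ has the form \eqref{eq:shell}.
\end{itemize}
Moreover, every element of $\cE_s$ is integrable, and its manifold of equilibria lies in $\cE_s$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(iii). Apply Proposition \ref{prop:rigid} with $\Sigma=\emptyset$. The ball is excluded, since a nonconstant map \eqref{eq:shell} is discontinuous at $x_0$.

(ii)$\Rightarrow$(iii). If $\tilde d\in\cW$ agrees with $d$ outside a ball $B_r$ and $E(\tilde d)\le E(d)$, then
\[
|\tilde d-d|_{H^1_2}^2\le4\int_{\Omega\cap B_r}(1+|\nabla d|^2)\,dx .
\]
Hence $d$ minimizes $E$ with respect to all modifications in sufficiently small balls. Such maps are known to be partially regular; see \cite{SU82} for the interior, \cite{SU83} for $\Gamma_D$, and \cite{DS89,HL89} for $\Gamma_N$. By Proposition \ref{prop:rigid}, it remains to exclude that $\Omega$ is a ball and $d$ is a nonconstant map \eqref{eq:shell}.

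We may take the unit ball. For small $b\in\R^3\setminus\{0\}$, the map $d_b(x)=\omega((x-b)/|x-b|)$ is close to $d$ in $H^1_2$. In polar coordinates around $b$,
\[
E(d_b)=\frac12\int_{S^2}|\nabla\omega(y)|^2\Big(\sqrt{1-|b|^2+(b\cdot y)^2}-b\cdot y\Big)\,dS(y).
\]
Thus $E(d_b)+E(d_{-b})<2E(d)$, and $d$ is not a local minimizer.

(iii)$\Rightarrow$(ii). This is clear for constants, so consider \eqref{eq:shell} with $x_0=0$. Let $E_0$ be the Dirichlet energy on $H^1_2(S^2;S^2)$. The degree is a continuous integer-valued function on this space, and $E_0\ge4\pi|\deg|$, with equality at $\omega$.

We claim that $E_0\ge E_0(\omega)$ in an $L_2$-neighbourhood of $\omega$. Suppose that $\omega_j\to\omega$ in $L_2$ and $E_0(\omega_j)<E_0(\omega)$. By lower semicontinuity the energies converge, so $\omega_j\to\omega$ strongly in $H^1_2$. Then $\deg\omega_j=\deg\omega$ for large $j$, and $E_0(\omega_j)\ge E_0(\omega)$, a contradiction.

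If $\tilde d\in\cW$ is close to $d$, its traces $\tilde d(r\,\cdot)$ lie in this neighbourhood for all $r\in(r_1,r_2)$. Therefore
\[
E(\tilde d)\ge\int_{r_1}^{r_2}E_0(\tilde d(r\,\cdot))\,dr\ge(r_2-r_1)E_0(\omega)=E(d).
\]

(iii)$\Rightarrow$(i). The elements of $\cE_s$ are smooth equilibria, and $\cJ\ge0$ follows from (ii).

Finally, at a constant equilibrium $\ker\cJ$ has dimension $m$ if $\Gamma_D=\emptyset$, and dimension $0$ otherwise. This is the dimension of the manifold of constant equilibria. At a map \eqref{eq:shell} we have
\[
I_d(V,V)=\int_{r_1}^{r_2}\Big[r^2|\partial_rV|^2_{L_2(S^2)}+I_\omega(V(r\,\cdot),V(r\,\cdot))\Big]dr,
\]
where $I_\omega\ge0$ is the second variation of $E_0$ at $\omega$. So $\ker\cJ$ consists of the Jacobi fields of $\omega$, extended independently of $r$. These form a space of dimension $4|\deg\omega|+2$, see \cite{CLW20}, which is the dimension of the manifold of rational maps of degree $|\deg\omega|$.
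\end{proof}

\begin{remark}\label{rem:examples}
In general $\cE$ is larger than $\cE_s$. Let $\Gamma_D=\emptyset$.

(a) In a solid torus of revolution about the $x_3$-axis, $d(x)=(x_1,x_2,0)/(x_1^2+x_2^2)^{1/2}$ is an equilibrium.

(b) Convexity does not help. Let $n=4$, $m=3$, and let $h:S^3\to S^2$ be the Hopf map. Following the method of J\"ager and Kaul \cite{JK83}, set $d=(\sin\phi\;h(x/|x|),\cos\phi)$ with $\phi=\phi(\log|x|)$. Then $\tau(d)=0$ reduces to $\phi''+2\phi'=4\sin2\phi$. The orbit leaving the saddle $\phi=0$ with $\phi\sim|x|^2$ stays in $(0,\pi)$, since $\frac12\phi'^2-4\sin^2\phi$ decreases, and it spirals into the focus $\phi=\pi/2$. So $\phi'$ has infinitely many zeros. After rescaling, each of them gives a nonconstant equilibrium in the unit ball.
\end{remark}

\section{Instability and Generic Convergence to Equilibria}\label{sec:gen}

We apply the results of Section \ref{sec:lin} with
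\[
H=L_{2,\sigma}(\Omega)\times\{V\in H^1_2(\Omega)^{m+1}:V=0\text{ on }\Gamma_D\},\qquad A=\operatorname{diag}(\cA_2,1+\cD_2).
\]
Then $H_1=D(\cA_2^{1/2})\times D(\cD_2)$ and $H_{-1}=D(\cA_2^{1/2})'\times L_2(\Omega)^{m+1}$. For $z=(u,d)\in\cM$ we put
\[
\cT_z=\{(v,V)\in H:\ V\cdot d=0\}.
\]
The first lemma says that two solutions cannot both stay near an unstable equilibrium if their difference lies in a certain cone.

\begin{lemma}\label{lem:cone}
Let $z_*\in\cE\setminus\cE_s$. There are a closed ball $\cU\subset\cM$ around $z_*$ and a continuous quadratic form $\Psi$ on $H$ with the following properties.
\begin{itemize}
\item[(i)] For each $z\in\cU$, the form $\Psi$ takes a negative value on $\cT_z$.
\item[(ii)] If two solutions $z_1,z_2$ stay in $\cU$ for all $t\ge T$, then $\Psi(z_1(T)-z_2(T))\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
By Theorem \ref{thm:class}, $\cJ$ has a negative eigenvalue. Choose $\kappa>0$ such that all negative eigenvalues are at most $-2\kappa$, and then $\delta\in(0,\kappa]$ with $\delta|\nabla d_*|_\infty^2\le\kappa^2$. Define
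\[
\Psi(v,W)=|v|_2^2+I_{d_*}(V,V)+\delta|V|_2^2,\qquad V=\Pi_*W .
\]
Let $\cU$ have a small radius $\varepsilon$, to be fixed below, so that $d\cdot d_*\ge1/2$ on $\cU$. If $V$ is an eigenfunction for a negative eigenvalue, then $W=V-\frac{V\cdot d}{d_*\cdot d}\,d_*$ satisfies $(0,W)\in\cT_z$ and $\Pi_*W=V$. Hence $\Psi(0,W)\le-\kappa|V|_2^2$, which proves (i).

For (ii), put $v=u_1-u_2$ and $V=\Pi_*(d_1-d_2)=\xi_1-\xi_2$. Note that $|d_1-d_2-V|_{H^1_2}\le C\varepsilon|V|_{H^1_2}$. Apply $\Pi_*$ to the director equations, test the velocity equations with $v$, and subtract. By \eqref{eq:chart} and \eqref{eq:rem}, we obtain
\begin{align}
\partial_tV+(v\cdot\nabla)d_*+\cJ V&=g,\label{eq:dV}\\
\frac12\frac d{dt}|v|_2^2+|\nabla v|_2^2&=\int_\Omega\big([\nabla d_*]^\sT\nabla V+[\nabla V]^\sT\nabla d_*+R\big):\nabla v\,dx,\label{eq:dv}
\end{align}
where $|g|_2+|R|_2\le C\varepsilon(|v|_2+|V|_{H^1_2})$. Since $\div v=0$ and $v=0$ on $\partial\Omega$, the terms in \eqref{eq:dv} which contain $d_*$ equal
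\[
-\int_\Omega\big[\Delta V\cdot(v\cdot\nabla)d_*+\Delta d_*\cdot(v\cdot\nabla)V\big]\,dx=(\cJ V|(v\cdot\nabla)d_*).
\]
Here we used $\Delta d_*=-|\nabla d_*|^2d_*$ and $d_*\cdot\partial_iV=-V\cdot\partial_id_*$. This term cancels when we test \eqref{eq:dV} with $(\cJ+\delta)V$ and add the result to \eqref{eq:dv}. Writing $\psi(t)=\Psi(z_1(t)-z_2(t))$, we arrive at
\begin{align*}
\tfrac12\dot\psi-\kappa\psi={}&-|\nabla v|_2^2-\kappa|v|_2^2-((\cJ+\kappa)V|(\cJ+\delta)V)-\delta((v\cdot\nabla)d_*|V)\\
&+(R|\nabla v)+(g|(\cJ+\delta)V).
\end{align*}
Each eigenvalue $\lambda$ of $\cJ$ satisfies $\lambda\ge0$ or $\lambda\le-2\kappa$. In both cases
\[
(\lambda+\kappa)(\lambda+\delta)\ge\tfrac18\lambda^2+\tfrac12\kappa\delta .
\]
Moreover, $\delta|((v\cdot\nabla)d_*|V)|\le\kappa|v|_2^2+\frac14\kappa\delta|V|_2^2$ by the choice of $\delta$. Consequently,
\[
\tfrac12\dot\psi-\kappa\psi\le-|\nabla v|_2^2-\tfrac18|\cJ V|_2^2-\tfrac14\kappa\delta|V|_2^2+C\varepsilon\big(|\nabla v|_2^2+|V|_{H^2_2}^2\big)\le0,
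\]
provided $\varepsilon$ is small. Hence $\psi(t)\le\exp(2\kappa(t-T))\,\psi(T)$ for $t\ge T$. As $\psi$ is bounded, $\psi(T)$ cannot be negative.
\end{proof}

The second lemma shows that this cone can be reached at any later time by perturbing the initial value.

\begin{lemma}\label{lem:reach}
Let $z_0\in\cM$ and $0<T<t^+(z_0)$. For each $w$ in a dense subset of $\cT_{z(T)}$, there is a continuous curve $s\mapsto z_0^s\in\cM$ with $z_0^0=z_0$ whose solutions satisfy
\[
s^{-1}\big(z^s(T)-z(T)\big)\to w\quad\text{in }H\quad\text{as }s\to0 .
\]
\end{lemma}

\begin{proof}
Write \eqref{eq:LC} as $\dot z+Az=F(z)$, where
\[
F(u,d)=\big(-\IP\div(u\otimes u+[\nabla d]^\sT\nabla d),\ -(u\cdot\nabla)d+|\nabla d|^2d+d-e\big).
\]
Apart from the divergence, $F$ is a polynomial in $(u,d,\nabla d)$. Therefore its derivative $F'(z)$ belongs to $\mathcal L(H,H_{-1})$ and depends continuously on $z\in C^1(\overline\Omega)$. Set $B(t)=F'(z(t))$, and let $w(t)$ denote the solution of \eqref{eq:lin}.

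Let $(v_0,W)\in X_1$ and $V_0=W-(W\cdot d_0)d_0$. The vectors $w_0=(v_0,V_0)$ obtained in this way are dense in $\cT_{z_0}$. Since $B^{2-2/p}_{qp}(\Omega)$ is an algebra,
\[
z_0^s=\Big(u_0+sv_0,\ \frac{d_0+sV_0}{|d_0+sV_0|}\Big)
\]
is a smooth curve in $\cM$ for small $|s|$, with derivative $w_0$ at $s=0$. The quotient $(z^s-z)/s$ solves \eqref{eq:lin} with $B$ replaced by $\int_0^1F'(z+\vartheta(z^s-z))\,d\vartheta$. By Propositions \ref{prop:wp} and \ref{prop:lions}, it converges to $w$ in $C([0,T];H)$. From $(d^s-d)\cdot(d^s+d)=0$ we infer $w(t)\in\cT_{z(t)}$, and by density this holds for all $w_0\in\cT_{z_0}$.

It remains to show that the bounded operator $\cT_{z_0}\to\cT_{z(T)}$, $w_0\mapsto w(T)$, has dense range. To this end we extend the linearized equation in such a way that the normal component decouples. For $(v,W)\in H$ put $h=W\cdot d(t)$ and
\begin{align*}
Q(t)(v,W)&=(v,W-hd),\\
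\tilde B(t)(v,W)&=B(t)Q(t)(v,W)+\big(0,\ h(\partial_td-\Delta d)-2\partial_ih\,\partial_id\big).
\end{align*}
Then $Q(t)$ is a bounded projection onto $\cT_{z(t)}$. As $\partial_td-\Delta d=|\nabla d|^2d-(u\cdot\nabla)d$ is continuous, we have $\tilde B\in C([0,T];\mathcal L(H,H_{-1}))$.

Decompose an arbitrary element of $H$ as $w_0+(0,h_0d_0)$ with $w_0\in\cT_{z_0}$. Let $h$ solve
\[
\partial_th-\Delta h+h=0,\qquad\partial_\nu h=0\text{ on }\Gamma_N,\qquad h=0\text{ on }\Gamma_D,\qquad h(0)=h_0 .
\]
Since $q>n$, we have $h\in C([0,T];L_{2q/(q-2)}(\Omega))$, so $h\nabla^2d$ and $h\,\partial_td$ are square integrable. Hence $\tilde w=w+(0,hd)$ belongs to the class in Proposition \ref{prop:lions}, and by the product rule it solves $\partial_t\tilde w+A\tilde w=\tilde B\tilde w$. By Proposition \ref{prop:dense}, the vectors $\tilde w(T)$ are dense in $H$. Therefore the vectors $Q(T)\tilde w(T)=w(T)$ are dense in $\cT_{z(T)}$.
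\end{proof}

\begin{proposition}\label{prop:thin}
Let $z_*\in\cE\setminus\cE_s$, let $\cU$ be as in Lemma \ref{lem:cone}, and let $T>0$. Then
\[
\cN(\cU,T)=\{z_0\in\cM:\ t^+(z_0)=\infty,\ z(t)\in\cU\text{ for all }t\ge T\}
\]
is nowhere dense in $\cM$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:wp}, this set is relatively closed in the open set $\{t^+>T\}$. So it suffices to show that it has no interior point. Suppose that $z_0$ is one. For each curve from Lemma \ref{lem:reach} and small $|s|$, both $z^s$ and $z$ stay in $\cU$ for $t\ge T$. Lemma \ref{lem:cone}(ii) gives $\Psi(z^s(T)-z(T))\ge0$. Dividing by $s^2$ and letting $s\to0$, we find that $\Psi\ge0$ on a dense subset of $\cT_{z(T)}$. This contradicts Lemma \ref{lem:cone}(i).
\end{proof}

As a first consequence, linearized and nonlinear stability coincide.

\begin{theorem}\label{thm:stab}
Assume \eqref{eq:mn}. An equilibrium of \eqref{eq:LC} is Lyapunov stable in $\cM$ if and only if it belongs to $\cE_s$. In particular, a stable nonconstant equilibrium exists precisely in the exceptional case \eqref{eq:exc}.
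\end{theorem}

\begin{proof}
The elements of $\cE_s$ are stable by Theorem \ref{thm:class}(ii) and Proposition \ref{prop:conv}(b). A stable equilibrium outside $\cE_s$ would be an interior point of $\cN(\cU,1)$.
\end{proof}

We now come to the main result on the dynamics of \eqref{eq:LC}.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:mn}. The state space is a disjoint union $\cM=\cG_s\cup\cG_\infty\cup\cN$ with the following properties.
\begin{itemize}
\item[(i)] For $z_0\in\cG_s$, the solution is global and converges exponentially in $X_\gamma$ to an element of $\cE_s$. The set $\cG_s$ is open and contains $\cE_s$.
\item[(ii)] For $z_0\in\cG_\infty$, we have $|z(t)|_{X_\gamma}\to\infty$ as $t\to t^+(z_0)\le\infty$.
\item[(iii)] The set $\cN$ is meagre in $\cM$.
\end{itemize}
Thus, outside the exceptional case, a generic solution either becomes singular in the sense of {\rm(ii)} or converges exponentially to a constant equilibrium.
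\end{theorem}

\begin{proof}
Let $\cG_\infty$ be the set of all data with the property in (ii). By Proposition \ref{prop:conv}, every other solution converges to an equilibrium. Let $\cG_s$ and $\cN$ be the sets of data for which the limit lies in $\cE_s$ and in $\cE\setminus\cE_s$, respectively.

The elements of $\cE_s$ are integrable, so the convergence on $\cG_s$ is exponential. A solution which comes sufficiently close to some $z_*\in\cE_s$ stays close to it, by Theorem \ref{thm:stab}, and therefore converges to an equilibrium near $z_*$. That equilibrium lies in $\cE_s$, by Lemma \ref{lem:LS} and Theorem \ref{thm:class}. Continuous dependence on the data now shows that $\cG_s$ is open.

Since $\cM$ is separable, $\cE\setminus\cE_s$ is covered by the interiors of countably many balls $\cU_j$ from Lemma \ref{lem:cone}. Then $\cN\subset\bigcup_{j,T\in\N}\cN(\cU_j,T)$, and (iii) follows from Proposition \ref{prop:thin}.
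\end{proof}

Call $d_0$ \emph{topologically nontrivial} if it is not homotopic to a constant through continuous maps $\overline\Omega\to S^m$ which equal $e$ on $\Gamma_D$. This condition defines an open and closed subset of $\cM$ which is invariant under the flow. Hence Theorem \ref{thm:main} and Baire's theorem imply the following.

\begin{corollary}\label{cor:top}
Assume \eqref{eq:mn} and exclude the exceptional case \eqref{eq:exc}. Among the data $(u_0,d_0)\in\cM$ with $d_0$ topologically nontrivial, those for which $|z(t)|_{X_\gamma}\to\infty$ as $t\to t^+(z_0)$ form a residual, hence dense, subset.
\end{corollary}

For $n=3$ and $m=2$, such data exist in every domain if $\Gamma_D=\partial\Omega$: take $d_0$ with nonzero Hopf invariant. If $\Gamma_D=\emptyset$, they exist in every domain with a cavity: take $d_0(x)=(x-x_1)/|x-x_1|$ with $x_1$ inside the cavity. In a spherical shell centred at $x_1$, all data near $(0,d_0)$ give global convergent solutions. If the inner sphere is displaced by an arbitrarily small amount, generic data in the same homotopy class become singular.

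\begin{remark}
(a) Theorem \ref{thm:main} does not decide whether $t^+(z_0)$ is finite for $z_0\in\cG_\infty$, and it makes no statement on weak solutions beyond $t^+(z_0)$.

(b) Some restriction like \eqref{eq:mn} is necessary. For $m=1$ and $\Gamma_D=\emptyset$, each homotopy class contains a minimizer with harmonic phase. Hence stable nonconstant equilibria exist in every multiply connected planar domain.
\end{remark}

\end{document}
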